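# Global identification in mixed-frequency structural VARs: A rank condition for the AB-model and its limits

Claude

*Autonomous unpublished manuscript*

**Abstract**

The rank condition available for the AB-MIDAS-SVAR model guarantees only local identification. We give a rank condition that is necessary and sufficient for global identification at almost every parameter point. It allows arbitrary linear restrictions on the impact matrix or on its inverse, including non-recursive, over-identifying, calibrated and cross-shock restrictions. It covers AB-models with the timing structure used for mixed-frequency data, and it can be checked in randomized polynomial time. We then show that no such condition exists for all AB-models. Even under zero restrictions, global identification can hold and fail on two sets of positive measure, and deciding whether it holds almost everywhere is coNP-hard.

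**Keywords:** Mixed frequency variables, AB-model, global identification, rank condition.

# 1 Introduction

Impulse responses have a structural meaning only if no other admissible structure generates the same reduced form. Bacchiocchi, Bastianin, Missale and Rossi (2018, BBMR henceforth) base their MIDAS-SVAR analysis on a necessary and sufficient rank condition, their Proposition 1, taken from Lütkepohl (2006). That condition excludes equivalent structures only near the true one. Distant structures may fit the data equally well and imply different responses.

The standard global result is due to Rubio-Ramírez, Waggoner and Zha (2010, RWZ henceforth). For homogeneous restrictions on one shock at a time, they give a sufficient rank condition, which is also necessary in exactly identified models. Bacchiocchi and Kitagawa (2026) extend the characterization of exact identification to possibly redundant restrictions. Bacchiocchi and Kitagawa (2025) consider calibrated, cross-shock and non-recursive restrictions, for which they provide local conditions and algorithms that list the equivalent structures. Kocięcki (2013) states that the RWZ condition is necessary as well, and announces conditions for over-identified models. We have seen only the abstract of that paper, but Section 3.3 shows that the RWZ condition is not necessary for the notion of identification used here.

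In this paper we first give a necessary and sufficient condition for global identification, with no assumption on the number or pattern of the linear restrictions on the impact matrix. It extends to the AB-models of BBMR and to the specification of Ghysels (2016). The proof adapts two ideas from the rigidity of bar frameworks: the tangent-space argument of Connelly (2005) and the mod-two degree argument of Gortler, Healy and Thurston (2010). Their test does not apply directly, because sign changes of the shocks can destroy the degree argument. We show that this happens only when the orthogonality step of RWZ is available, and that iterating the two steps gives a complete criterion.

Second, we ask whether such a criterion exists for every AB-model, and answer in the negative. The closest result is by Dörfler, van der Zander, Bläser and Liśkiewicz (2024), who prove that uniqueness is hard to decide at a *given* covariance matrix in linear structural equation models. We prove hardness for *almost-everywhere* identification, both in AB-models and in their setting. For the latter, van der Zander (2026) solves the tree-shaped case and reports that no complete polynomial-time criterion is known in general.

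Section 2 sets out the model, Section 3 presents the rank condition, and Section 4 establishes its limits. Section 5 concludes. Proofs are in the Appendices.

# 2 The MIDAS-SVAR model: representation and identification

## 2.1 Representation

Stack the $m$ high-frequency observations of each period, followed by the low-frequency variables, into an $n\times1$ vector that follows a VAR. The vector thus has $m+1$ blocks. Its innovations $u(t)$ satisfy

$$Au(t)=B\varepsilon(t),\qquad \varepsilon(t)\sim(0,I_n),\qquad \Sigma=A^{-1}BB'A^{-1\prime}.\tag{1}$$

A structure $(A,B)$ is *admissible* if both matrices are non-singular and

$$S_A\,vec\,A=s_A,\qquad S_B\,vec\,B=s_B.\tag{2}$$

Two structures are *equivalent* if they give the same $\Sigma$. "Almost every" refers to Lebesgue measure on the affine space defined by the restrictions.

## 2.2 Identification of the structural parameters

The result to be improved is the following, where $D_n^+$ is the Moore–Penrose inverse of the duplication matrix.

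**Proposition 1.** *(Local identification; BBMR, after Lütkepohl, 2006)*
*Under Eq. (2), $(A,B)$ is locally identified if and only if*

$$rank\begin{pmatrix}-2D_n^+(\Sigma\otimes A^{-1})&2D_n^+(A^{-1}B\otimes A^{-1})\\ S_A&0\\0&S_B\end{pmatrix}=2n^2 .$$

A *sign matrix* is a diagonal matrix with entries $\pm1$. We call $(A,B)$ *globally identified* if every equivalent admissible structure equals $(D_1A,D_1BD_2)$ for some sign matrices $D_1,D_2$. Only the signs of equations and shocks then remain to be normalized. A *model* is globally identified if almost every admissible structure is. We impose no inequality restrictions.

# 3 A rank condition for global identification

## 3.1 Restrictions on the impact matrix

Let $\mathcal C$ be an affine space of $n\times n$ matrices that contains a non-singular matrix, and let $\mathcal L$ be the parallel linear space. A non-singular $C\in\mathcal C$ is *identified in $\mathcal C$* if every $\tilde C\in\mathcal C$ with $\tilde C\tilde C'=CC'$ equals $CD$ for a sign matrix $D$.

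For a linear space $\mathcal M$ of $n\times n$ matrices, define

$$\mathcal M^s=\{X+X':X\in\mathcal M\},\qquad J(\mathcal M)=\{j: Xe_j\in\mathbb Re_j\ \text{ for all }X\in\mathcal M\},$$

where $e_j$ is the $j$-th unit vector. Let $\Gamma(\mathcal M)$ be the subspace of those $Y\in\mathcal M$ for which

- **(a)** $YX'+XY'\in\mathcal M^s$ for all $X\in\mathcal M$;
- **(b)** $Y_{jl}=0$ for all $j\in J(\mathcal M)$ and $l\ne j$.

Condition (a) expresses that equivalent structures share the tangent space to the set of admissible covariance matrices. Condition (b) expresses that, once the direction of a shock is known, the other shocks must be orthogonal to it. Set

$$\mathcal M_0=C^{-1}\mathcal L,\qquad \mathcal M_{r+1}=\Gamma(\mathcal M_r).\tag{3}$$

The sequence is decreasing, so it reaches a limit $\mathcal M_*$ within $n^2$ steps.

**Proposition 2.** *(Global identification of the impact matrix)*
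*For almost every $C\in\mathcal C$, the matrix $C$ is identified in $\mathcal C$ if and only if*

$$\text{every matrix in }\mathcal M_*\text{ is diagonal.}\tag{R}$$

*Condition (R) holds either for almost every $C$ or for almost no $C$.*

*Proof.* See Appendix A. □

Each step of Eq. (3) computes a null space. Let $X_1,\dots,X_d$ be a basis of $\mathcal M$, and let $\Omega_1,\dots,\Omega_q$ span the symmetric matrices orthogonal to $\mathcal M^s$. Then $Y=\sum_ly_lX_l$ satisfies (a) if and only if $W_hy=0$ for all $h$, where $(W_h)_{il}=tr(X_i'\Omega_hX_l)$. Thus (R) is a rank condition, and one draw of $C$ from a density on $\mathcal C$ decides it with probability one.

**Remark: linear over-identifying restrictions.** Suppose that the restrictions fix the direction of no column, so that $J(\mathcal M_0)=\emptyset$. Suppose also that $\{CC':C\in\mathcal C\}$ has interior points in its affine hull, so that all implied equality constraints on $\Sigma$ are linear. By Sard's theorem, at almost every $C$ the space $C\mathcal M_0^sC'$ is parallel to this hull. Hence $\mathcal M_0^s$ contains $YY'$ for all $Y\in\mathcal M_0$, and (a) is vacuous. So $\mathcal M_*=\mathcal M_0$ and global identification fails almost everywhere, however many restrictions are imposed. ■

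**Remark: restrictions at other horizons.** For given lag coefficients, linear restrictions on impulse responses at any horizon, including the long run, are linear restrictions on the impact matrix. Proposition 2 therefore applies to them for each value of the lag coefficients. ■

## 3.2 The AB-MIDAS-SVAR model

Partition $A$ and $B$ according to the $m+1$ blocks, and consider two timing conditions.

- **(T1)** Every admissible $A$ is block lower triangular with identity blocks on the diagonal, and every admissible $B$ is block lower triangular.
- **(T2)** For each equation and each earlier block, the restrictions exclude that block either from the equation's row of $A$ or from its row of $B$.

Condition (T2) is a block version of the bow-free condition of Brito and Pearl (2002). The empirical specification of BBMR, their Eq. (20), satisfies both conditions. Further restrictions of the form (2) may be added freely, and the diagonal blocks of $B$ need not be triangular.

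**Proposition 3.** *(Global identification of the AB-model)*
*The following hold for almost every admissible $(A,B)$.*

*(i) Take $C=B$ and $\mathcal C=\{B:S_B\,vec\,B=s_B\}$. In every AB-model, (R) is necessary for global identification. It is necessary and sufficient if all equivalent structures have the same $A$. This is the case if $A$ is known, or if (T1) and (T2) hold.*

*(ii) If $B=I_n$, then (R) for $C=A'$ and $\mathcal C=\{A':S_A\,vec\,A=s_A\}$ is necessary and sufficient.*

*(iii) Let $B$ be a free diagonal matrix, and let $A$ have unit diagonal and be restricted row by row. Then (R) for $C=A'B^{-1}$ is necessary and sufficient. Here $\mathcal C$ consists of the matrices whose $i$-th column lies in the linear span of the admissible $i$-th rows of $A$, for each $i$.*

*If the restrictions have rational coefficients, (R) can be decided in randomized polynomial time.*

*Proof.* See Appendix B. □

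## 3.3 Some examples

Take $A=I_4$ and the two patterns

$$B^{(1)}=\begin{pmatrix}*&*&0&0\\ *&0&*&0\\ *&0&0&*\\0&*&*&*\end{pmatrix},\qquad B^{(2)}=\begin{pmatrix}*&0&0&*\\ *&*&0&0\\0&*&*&0\\0&0&*&*\end{pmatrix}.$$

Both are over-identified and locally identified almost everywhere. The RWZ condition requires some shock to carry $n-1=3$ restrictions, so it fails for both.

The first model is nevertheless globally identified. Indeed $b_{11}^2=\sigma_{12}\sigma_{13}/\sigma_{23}$, which gives the first column up to sign. The variance $\sigma_{ii}$ and the covariance $\sigma_{i4}$ then give column $i+1$, for $i=1,2,3$.

The second model has one more zero, but it implies only the linear constraints $\sigma_{13}=\sigma_{24}=0$. By the first Remark, it is not globally identified. Drton, Foygel and Sullivant (2011) found the same phenomenon for directed cycles.

Mixed-frequency data also suggest cross-shock restrictions. In the BBMR model, drop the ordering between the interest rate and the VIX. Assume instead that the three monthly diagonal blocks of $B$ equal one free matrix $H=(h_1,h_2)$, and that the volatility shock has the same impact on capital inflows in each month. Conditions (T1) and (T2) still hold.

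Let $\beta_s$ be the regression coefficient of the last element of $Au(t)$ on its month-$s$ block. Then $(\beta_s-\beta_1)'h_2=0$ for each $s$. This fixes the direction of $h_2$ whenever the impact of the policy shock differs across months. The model is therefore globally identified without a recursive ordering.

# 4 The general AB-model

One would like a version of Proposition 3 under Eq. (2) alone. This is impossible, even if only (T2) is dropped and only zero restrictions are used.

**Proposition 4.** *(No general rank condition)*
*Let $P$ be an integer polynomial of degree at most four in $N$ variables. One can construct in polynomial time an AB-MIDAS-SVAR with $m=3$ that has the following properties. It satisfies (T1), and its only restrictions are zeros and the unit diagonal of $A$. There are rational functions $(\tau,c)$ of its parameters, taking every value in $\mathbb R\times\mathbb R^N$, such that almost every structure is locally identified, and is globally identified if and only if*

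$$3\tau^2+4P(c)>0.\tag{4}$$

*Consequently:*

*(i) in some such model, global identification holds on a set of positive measure and fails on another;*

*(ii) deciding whether such a model is globally identified is coNP-hard.*

*Proof.* See Appendix C. □

The rank of a matrix whose entries are rational functions of the parameters is constant almost everywhere. By (i), no condition on such ranks can therefore characterize the globally identified structures of every AB-model. By (ii), no randomized polynomial-time procedure can characterize the globally identified models, unless NP ⊆ BPP.

# 5 Concluding remarks

Global identification is characterized by the rank condition (R) when the linear restrictions bear on the impact matrix or on its inverse, and in AB-models satisfying (T1) and (T2). For general AB-models such a characterization does not exist.

The positive results concern almost every parameter point and the system as a whole. For individual shocks, the proof shows that those in $J(\mathcal M_*)$ are identified in $\mathcal C$, but we do not claim the converse. Inequality restrictions are not covered. Neither are restrictions imposed jointly on the impact matrix and its inverse, which RWZ allow.

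# A Appendix: Proof of Proposition 2

## A.1 Preliminary results

Let $\mathbb K\subset\mathbb R$ be a countable field containing the coefficients of the equations that define $\mathcal C$. Call $C\in\mathcal C$ *generic* if every polynomial over $\mathbb K$ that vanishes at $C$ vanishes on $\mathcal C$. Equivalently, $\mathbb K(C)$ has transcendence degree $\dim\mathcal C$ over $\mathbb K$. Almost every point is generic, and generic points are non-singular.

Put $F(C)=CC'$. The range of its differential on $\mathcal C$ is $T(C)=\{CX'+XC':X\in\mathcal L\}$. At generic points, $T(C)$ has its maximal dimension $d$. By the Jacobian criterion, $d$ is also the transcendence degree of $\mathbb K(F(C))$.

**Lemma 1.** *Let $C$ be generic, and let $\tilde C\in\mathcal C$ satisfy $F(\tilde C)=F(C)$. Then $T(\tilde C)\subset T(C)$. If $d=\dim\mathcal C$, then $\tilde C$ is generic. If $d<\dim\mathcal C$, every neighborhood of $C$ contains infinitely many such $\tilde C$.*

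*Proof.* Choose $d$ entries $F_1,\dots,F_d$ of $F$ that are algebraically independent on $\mathcal C$. Each other entry $F_i$ satisfies a non-trivial relation $R_i(F_1,\dots,F_d,F_i)=0$ over $\mathbb K$, which we take of minimal degree in $F_i$. By minimality, $\partial R_i/\partial F_i$ does not vanish identically on $\mathcal C$. By genericity, it does not vanish at $F(C)$.

The differentials of the $R_i$ at $F(C)$ therefore have a common kernel of dimension $d$. Differentiating the relations shows that this kernel contains $T(C)$ and $T(\tilde C)$. Hence it equals $T(C)$, which proves the first claim.

The second claim follows from $\mathbb K(\tilde C)\supset\mathbb K(F(C))$. The third follows from the constant rank theorem. □

**Lemma 2.** *Let $C$ be generic, $\mathcal M=C^{-1}\mathcal L$ and $\mathcal C_1=C(I+\Gamma(\mathcal M))$. Then $\mathcal C_1$ contains every $\tilde C\in\mathcal C$ with $F(\tilde C)=F(C)$. Moreover, $\mathcal C_1$ is defined over a countable field over which $C$ is generic in $\mathcal C_1$.*

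*Proof.* Write $\tilde C=C(I+Y)$ with $Y\in\mathcal M$. Then

$$C^{-1}T(\tilde C)C^{-1\prime}=\{X+X'+YX'+XY':X\in\mathcal M\},$$

so (a) is equivalent to $T(\tilde C)\subset T(C)$. If $F(\tilde C)=F(C)$, Lemma 1 gives (a). In that case $I+Y$ is also orthogonal. For $j\in J(\mathcal M)$ its $j$-th column is $\pm e_j$, so its $j$-th row is $\pm e_j'$. This gives (b).

For $Z\in\mathcal C$ near $C$, let $g(Z)$ list the entries of the orthogonal projections onto $T(Z)$ and onto the lines spanned by the rows $j\in J(\mathcal M)$ of $Z^{-1}$. The map $g$ is rational over $\mathbb K$. The space $\mathcal C_1$ is defined by linear equations over $\mathbb K_1=\mathbb K(g(C))$.

Moreover, $g$ is constant on $\mathcal C_1$ near $C$. Indeed, there $T(Z)\subset T(C)$ and both spaces have dimension $d$. By (b), row $j$ of $Z^{-1}=(I+Y)^{-1}C^{-1}$ is proportional to row $j$ of $C^{-1}$.

Now take a polynomial over $\mathbb K_1$ that vanishes at $C$. After clearing denominators, it has the form $R(g(C),\cdot)$ with $R$ a polynomial over $\mathbb K$. The rational function $R(g(Z),Z)$ vanishes at the generic point $C$, and so it vanishes identically. Hence $R(g(C),\cdot)$ vanishes on $\mathcal C_1$ near $C$, and therefore on all of $\mathcal C_1$. □

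The next lemma is the degree argument of Gortler, Healy and Thurston (2010), in the form that we need.

**Lemma 3.** *Let $V,W$ be real affine spaces of the same dimension $d\geq1$, and let $\psi:V\to W$ be a proper polynomial map that is not surjective. Let $\psi$ be invariant under a finite group $G$ of affine maps of $V$, each non-identity element of which has a fixed set of codimension at least two. Then the preimage of a regular value consists of an even number of $G$-orbits.*

*Proof.* Let $Z$ be the image of the union of these fixed sets. It is closed and semi-algebraic, of dimension at most $d-2$, so $W\setminus Z$ is connected. It contains no regular value, because $\psi$ is not locally injective at a fixed point.

The group acts freely on $\psi^{-1}(W\setminus Z)$. The quotient is a manifold without boundary, and $\psi$ induces a proper smooth map from it to $W\setminus Z$. For such a map, the number of preimages of a regular value is constant modulo two. At a point outside the image of $\psi$, this number is zero. □

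## A.2 The main argument

Let $C$ be generic. By repeated use of Lemma 2, we may replace $\mathcal C$ by $C(I+\mathcal M)$, where $\mathcal M=\mathcal M_*$. No equivalent matrix is lost, and $C$ remains generic. The equivalent matrices are then $CQ$, with $Q\in I+\mathcal M$ orthogonal.

If (R) holds, every such $Q$ is diagonal, and hence a sign matrix. This proves sufficiency.

Suppose now that (R) fails. If $\dim\mathcal M>\dim\mathcal M^s$, Lemma 1 gives infinitely many equivalent matrices. So assume that the two dimensions are equal. Since $\Gamma(\mathcal M)=\mathcal M$, condition (a) shows that $\psi(Q)=QQ'$ maps $I+\mathcal M$ into $I+\mathcal M^s$. By Lemma 1, $CQ$ is generic for every $Q\in\psi^{-1}(I)$. Hence $I$ is a regular value.

*The sign changes.* If $D$ is a sign matrix with $CD\in\mathcal C$, genericity gives $\mathcal CD\subset\mathcal C$. The sign matrices in $I+\mathcal M$ therefore form a group, which acts on $I+\mathcal M$ by right multiplication and leaves $\psi$ invariant.

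Write a non-identity element as $I-2E$, with $E$ a diagonal zero-one matrix. Then $E\in\mathcal M$ and $\mathcal ME\subset\mathcal M$. Its fixed set is $\{Q:QE=0\}$, which has codimension $\dim\mathcal ME\ge1$.

*Removing the reflections.* Let $E_1,\dots,E_q$ be the matrices of this kind for which the codimension is one, that is, $\mathcal ME_i=\mathbb RE_i$. Their supports are disjoint, because $E_iE_l$ is a multiple of both $E_i$ and $E_l$. The indices in these supports belong to $J(\mathcal M)$. By (b), the corresponding rows of every element of $\mathcal M$ also vanish off the diagonal. Hence

$$\mathcal M=span(E_1,\dots,E_q)\oplus\mathcal N,$$

where $\mathcal N$ consists of the elements of $\mathcal M$ that vanish on those rows and columns. Since (R) fails, $\mathcal N\ne0$.

The map $\psi$ splits as a product along this decomposition. It therefore restricts to a map $I+\mathcal N\to I+\mathcal N^s$ between spaces of equal dimension, and $I$ is a regular value of the restriction.

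*The degree.* The sign matrices in $I+\mathcal N$ form a group $G$ acting on $I+\mathcal N$. Each non-identity element $I-2E$ has a fixed set of codimension $\dim\mathcal NE=\dim\mathcal ME\ge2$.

The restricted map is proper, because $tr\,QQ'=\|Q\|^2$. It is not surjective, because $I+\mathcal N^s$ contains a line and the cone of positive semi-definite matrices does not. By Lemma 3, the preimage of $I$ contains an orbit other than $G$. This orbit consists of orthogonal matrices that are not sign matrices, so $C$ is not identified.

Finally, the outcome of Eq. (3) depends only on which polynomials over the original field vanish at $C$. It is therefore the same at all generic points. □

# B Appendix: Proof of Proposition 3

*(i)* The pair $(A,\tilde B)$ is equivalent to $(A,B)$ if and only if $\tilde B\tilde B'=BB'$. The first two claims thus follow from Proposition 2.

Assume (T1) and (T2), and let $(\tilde A,\tilde B)$ be equivalent to $(A,B)$. Put $K=A^{-1}B$. The matrix $Q=K^{-1}\tilde A^{-1}\tilde B$ is orthogonal and block lower triangular, and hence block diagonal. Moreover,

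$$(\tilde A-A)K=\tilde BQ'-B.\tag{5}$$

Suppose that row $i$ of $\tilde A-A$ is non-zero, and let $\delta_s$ be its last non-zero block. By (T1), block $s$ precedes the block of equation $i$. By (T2), block $s$ of row $i$ vanishes in both $B$ and $\tilde B$. Block $s$ of row $i$ of Eq. (5) then reads $\delta_sK_{ss}=0$. This is impossible, because $K_{ss}$ is non-singular. Hence $\tilde A=A$.

*(ii)* Here $CC'=\Sigma^{-1}$, and $CD$ corresponds to $(DA,I_n)$. Apply Proposition 2.

*(iii)* Again $CC'=\Sigma^{-1}$, and $CD$ corresponds to $(A,BD)$. The map $(A,B)\mapsto C$ is a diffeomorphism onto the non-singular elements of $\mathcal C$ whose diagonal entries are non-zero. By Lemma 1, if a generic $C$ is not identified, there is an alternative that is generic or arbitrarily close to $C$. This alternative has non-zero diagonal entries, so it comes from an admissible structure.

For the last claim, run Eq. (3) by Gaussian elimination over the field of rational functions of the free parameters. This takes polynomially many arithmetic operations and zero tests. Store each numerator and denominator as an arithmetic circuit. Each zero test is then a polynomial identity test, which can be done in randomized polynomial time (Schwartz, 1980; Ibarra and Moran, 1983). □

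# C Appendix: Proof of Proposition 4

We construct a model in which the equivalent structures correspond to the real roots of a cubic. Throughout, we discard the null set on which a coefficient that we divide by vanishes.

## C.1 A family of models with zero restrictions

The first block $z$ consists of three groups $z_s=H_s\varepsilon_s$, $s=1,2,3$. The last column of $H_s$ is free, and its other entries above the diagonal are zero. Write the last shock of group $s$ as $\varepsilon_s^*=h_s'z$. The other variables satisfy

$$y_i=\sum_{w\in\mathcal S_i}\alpha_{iw}w+\sum_{s\in\mathcal H_i}\gamma_{is}\varepsilon_s^*+\sum_{l\le i}\delta_{il}\eta_l .$$

The regressors $\mathcal S_i$ are elements of $z$ or earlier $y$'s, the $\eta_l$ are further shocks, and all displayed coefficients are free.

Identify each variable with its vector of regression coefficients on $z$, and call these vectors *known*. The elements of $z$ give the unit vectors. Equation $i$ adds a known vector $\pi_i$, which is a free linear combination of its regressors and of the $h_s$, $s\in\mathcal H_i$. We say that the equation *loads* on these $h_s$.

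Knowing $\Sigma$ is the same as knowing the matrices $H_sH_s'$, the vectors $\pi_i$ and $Var(y\mid z)$. For any values of the $\alpha$'s, the last of these determines the triangular matrix $(\delta_{il})$ up to column signs and imposes nothing else.

Next, let $\Sigma_s=H_sH_s'$ and let $\tilde h$ be a vector in group $s$ with non-zero last coordinate, scaled so that $\tilde h'\Sigma_s\tilde h=1$. It determines an admissible factor of $\Sigma_s$, uniquely up to column signs. The last column is $\Sigma_s\tilde h$, and the others form the Cholesky factor of $\Sigma_s-\Sigma_s\tilde h\tilde h'\Sigma_s$.

Consider the triples of directions $(\tilde h_1,\tilde h_2,\tilde h_3)$ that satisfy

$$\pi_i\in span\big(\mathcal S_i,\ \tilde h_s:s\in\mathcal H_i\big)\quad\text{for all }i.\tag{6}$$

In the construction below, Eq. (6) forces the last coordinates to be non-zero and the spanning vectors to be linearly independent. These triples therefore correspond one-to-one to the equivalent structures, up to signs.

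Denote the unit vectors of the three groups by $f_0,f_1$, by $g_0,\dots,g_3$ and by $e_0,\dots,e_K$, with index $0$ for the last coordinate. Let $V$ be the span of the $f$'s and $g$'s. Add a known vector that is free in $V$, and rescale the basis of $V$ so that it becomes $\mathbf 1=(1,\dots,1)'$.

A *ratio* is a quotient of two coordinates of a known vector in $V$. Add $N$ known vectors that are free in $span(f_0,f_1)$, and call their ratios $c_1,\dots,c_N$. Normalize

$$h_1=f_0+\tau f_1,\qquad h_2=g_0+\sum_{k=1}^3r_kg_k,\qquad h_3=e_0+\sum_{j=1}^K\rho_je_j .$$

The functions $(\tau,c)$ are rational in the parameters and can be varied freely. Tildes denote the corresponding quantities for an alternative triple.

## C.2 A cubic curve

Add known vectors proportional to $g_k-\lambda_kf_1$ for $k=1,2,3$, and to $g_k-\mu_kf_0$ for $k=1,2$. Put $\mu_0=0$.

For $k=1,2,3$, add an equation that loads on $h_1$ and $h_2$. Its regressors are $g_k-\lambda_kf_1$, the vector $g_{k-1}-\mu_{k-1}f_0$ if $k>1$, and the $g_j$ with $j\notin\{0,k-1,k\}$. They span the kernel of the map

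$$x\in V\ \mapsto\ \big(x_{g_0},\ x_{f_1}+\lambda_kx_{g_k},\ x_{f_0}+\mu_{k-1}x_{g_{k-1}}\big).$$

This map sends the new known vector to a multiple of some $(1,a_k,b_k)$. The numbers $a_k,b_k$ are polynomials in ratios, and $b_1\neq0$.

Equation (6) forces the $g_0$-coordinate of $\tilde h_2$ to be non-zero. Since $b_1\ne0$, it does the same for the $f_0$-coordinate of $\tilde h_1$. For these three equations it is then equivalent to

$$\lambda_k\tilde r_k=a_k-\tilde\tau\,(b_k-\mu_{k-1}\tilde r_{k-1}),\qquad k=1,2,3.$$

So $\tilde r_k$ is a polynomial in $\tilde\tau$ of exact degree $k$, and

$$\tilde r-r=\Phi\,\big(\tilde\tau-\tau,\ \tilde\tau^2-\tau^2,\ \tilde\tau^3-\tau^3\big)'.\tag{7}$$

Here $\Phi$ is triangular and non-singular, and its entries are fixed rational functions of ratios.

## C.3 Linear equations with prescribed coefficients

Assign to each $j=1,\dots,K$ a basis vector $v_j$ of $V$, its *type*, with $v_j=g_j$ for $j\le3$. Add a known vector that is free in $span(e_j,v_j)$. Rescale $e_j$ so that this vector is proportional to $w_j=e_j+v_j$. Put $\xi=\tilde\rho-\rho$.

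First add an equation that loads on $h_2$ and $h_3$, with regressors $w_1,w_2,w_3,e_4,\dots,e_K$. Apply to Eq. (6) the functionals $x_{g_0}$, $x_{e_0}$ and $x_{g_j}-x_{e_j}$ for $j\le3$. The $e_0$-coordinate of $\tilde h_3$ must be non-zero, and the condition becomes

$$(\xi_1,\xi_2,\xi_3)'=\kappa\,(\tilde r-r),\tag{8}$$

where $\kappa\ne0$ is the quotient of the two true loadings.

Next, let $U\subset\{1,\dots,K\}$, and let $R$ be a linearly independent set of known vectors in $V$. Consider an equation that loads only on $h_3$. Its regressors are $R$, the $w_j$ with $j\in U$, and the $e_j$ with $j\notin U$, $j\geq1$. The $e_0$-coordinate fixes the loading, so Eq. (6) becomes

$$\sum_{j\in U}\xi_jv_j\in span\,R .$$

We use two special cases.

- If $R$ is empty and all elements of $U$ have the same type, the condition is $\sum_{j\in U}\xi_j=0$.
- Let $U=\{j,l\}$ with $v_j\neq v_l$. Let $R$ consist of a known $x\in V$ and the four other basis vectors of $V$. The condition is then $\xi_l=(x_{v_l}/x_{v_j})\,\xi_j$. With $x=\mathbf 1$, this copies a value to a coordinate of any other type.

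We can therefore define $\xi_4,\xi_5,\dots$ successively, with one equation each, so as to copy, negate, add and multiply by ratios. Integer coefficients are obtained by repeated doubling. In this way we can compute any linear form in $\xi_1,\xi_2,\xi_3$ whose coefficients are integer polynomials of bounded degree in the ratios. The number of equations is polynomial in the size of these polynomials. One last equation, with $U$ a singleton and $R$ empty, sets the form equal to zero.

Choose the form with coefficient vector $(P(c),0,1)\Phi^{-1}$, multiplied by a common denominator. By Eqs. (7) and (8), the whole system (6) reduces to

$$\tilde\tau^3+P(c)\tilde\tau=\tau^3+P(c)\tau .\tag{9}$$

Each real root determines exactly one triple of directions.

## C.4 Conclusion

Equation (9) has finitely many roots, so the structure is locally identified. Dividing by $\tilde\tau-\tau$ leaves a quadratic with discriminant $-(3\tau^2+4P(c))$. This gives Eq. (4).

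Arrange the variables in four blocks: $z$; the equations with no loading; those with two loadings; and those with one. Every regressor belongs to an earlier block, so (T1) holds. Adding independent variables makes the first three blocks equal in size, which gives a MIDAS-SVAR with $m=3$.

Claim (i) follows by taking $P=-1$. For claim (ii), note that by Eq. (4) the model is globally identified if and only if $P\ge0$ on $\mathbb R^N$. Deciding whether $\sum_{i,j}M_{ij}c_i^2c_j^2\geq0$ on $\mathbb R^N$, for an integer matrix $M$, is coNP-complete (Murty and Kabadi, 1987). □

**Remark: linear structural equation models.** The construction also applies to acyclic mixed graphs, where zeros are imposed on the regression coefficients and on the error covariance matrix.

Replace group $s$ by a root $z_{s0}$ and children $z_{sk}=\theta_{sk}z_{s0}+\epsilon_{sk}$. Let the errors be freely correlated within each group and uncorrelated across groups. Let the errors of the $y$'s be freely correlated with each other, and put $\pi_i=Cov(z,y_i)$.

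Allowing the error of $y_i$ to be correlated with that of the root adds to $\pi_i$ a free multiple of $h_s=(1,\theta_s')'$. Allowing correlation with $\epsilon_{sk}$ adds a free multiple of the $k$-th unit vector. In place of the unit vector of index $0$, use the vector $\pi$ of an extra variable whose error is correlated with all errors of the group. This variable imposes no restriction.

The equivalent parameter points are again described by Eq. (6), and hence by Eq. (9). Deciding generic identifiability of an acyclic mixed graph is therefore coNP-hard. For $P=1$ the graph is generically identifiable. It is not identifiable by rational formulas, since such formulas would also exclude the two complex roots of Eq. (9). ■
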